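# Exact Solitons and the Absence of Darboux-Type Rogue Waves and Breathers in Spin-Orbit and Rabi Coupled Condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-component Gross-Pitaevskii (GP) equation with spin-orbit coupling $k$, Rabi coupling $\Omega$, and a time-dependent harmonic trap and scattering length. The Darboux solutions proposed for this model rely on a reduction to the Manakov system that holds only when $k\Omega=0$. For $k\Omega\neq0$ we find a first-order system, every solution of which gives an exact travelling wave of the untrapped model. It yields closed-form bright solitons, moving dark solitons and elliptic waves, which persist for arbitrary detuning and interspecies interaction. We also prove a converse. Among bounded, possibly chirped quotients of exponential polynomials with simple poles, the only solutions are these solitons and plane waves. This class therefore contains no rogue wave, breather or mixed bound state, whatever the trap and scattering length. The solitons do survive in a transient trap if the Raman parameters are varied with it.

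## 1. Introduction

Raman lasers can tie the pseudo-spin of ultracold atoms to their momentum [1]. The same lasers drive transitions between the spin states, so spin-orbit coupling (SOC) and Rabi coupling normally occur together. If either is absent, the GP equations with equal interactions reduce to the integrable Manakov model [2]. Kartashov and Konotop [3] used a reduction of this kind to obtain exact solitons for helicoidal SOC at zero Zeeman splitting. With both couplings present, solitons have been found by multiscale expansion [4] and numerically [3,5], and exact Bloch waves are known in an optical lattice [6].

Vinayagam and Radha [7] proposed removing the two couplings in succession. They then presented Darboux rogue waves, breathers and mixed bound states, with and without a transient trap. Rajaswathi et al. [8] later observed that this map does not preserve solutions. Ding, Malomed and Zhou [9] accordingly restrict their exact breathers to $\Omega=0$, and treat $\Omega\ne0$ by linear stability analysis and simulation. To our knowledge, no closed-form soliton of the model of [7] is known for $k\Omega\neq0$, and it has remained open whether its rogue waves and breathers can be corrected.

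Here we construct such solitons, and we classify all Darboux-type solutions with simple poles. The idea of obtaining a first-order subequation of a nonintegrable equation from its Laurent series is due to Musette and Conte [10]; see also Eremenko [11]. Those works treat ordinary differential equations. Our classification assumes no travelling-wave form.

Section 2 introduces the model and its first-order reduction. Section 3 analyses the poles of a solution. Section 4 gives the explicit waves and the classification, and Section 5 concludes.

## 2. Model and first-order reduction

For $q=(q_1,q_2)^T$, the model of [7] is

$$
iq_t=-q_{xx}+ik\sigma_3q_x-\Omega\sigma_1q+Wq,\qquad W=V-2\gamma(t)\rho. \tag{1}
$$

Here $\sigma_j$ are the Pauli matrices, $\rho=|q_1|^2+|q_2|^2$, and $V=\lambda(t)^2x^2/2$, where $\lambda^2$ may have either sign. The substitution $q=e^{i(kx\sigma_3/2+k^2t/4)}\psi$ removes the SOC term and gives

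$$
i\psi_t=-\psi_{xx}+W\psi-\Omega(\sigma_1\cos kx+\sigma_2\sin kx)\psi. \tag{2}
$$

The next step in [7] treats the last term as independent of $x$, which is correct only if $k\Omega=0$.

From now on $k\Omega\ne0$. Using $x\to-x$ and $q_2\to-q_2$, we may take $k,\Omega>0$. Define $f$ and $g$ by

$$
q_{1,2}=\tfrac12\left[(f+g)\pm i(f-g)\right]. \tag{3}
$$

Then $\rho=F+G$, with $F=f\bar f$ and $G=g\bar g$, and (1) becomes

$$
if_t=-f_{xx}+Wf+kg_x-\Omega g,\qquad ig_t=-g_{xx}+Wg-kf_x-\Omega f. \tag{4}
$$

Put $c=k^2/2$, $a=c+2\gamma F$, $b=c+2\gamma G$, and

$$
R_1=kg_x-\Omega g-bf,\qquad R_2=-kf_x-\Omega f-ag. \tag{5}
$$

In this notation (4) reads

$$
if_t=-f_{xx}+(V+c-2\gamma F)f+R_1,\qquad ig_t=-g_{xx}+(V+c-2\gamma G)g+R_2. \tag{6}
$$

The exchange $(f,g,k)\to(g,f,-k)$ preserves (4) and swaps $R_1$ with $R_2$.

Where $R_1=R_2=0$, the equations (6) decouple. With $x$ playing the role of time, $R_1=R_2=0$ is a gain-loss dimer with an Ablowitz-Ladik nonlinearity; integrable gain-loss dimers are studied in [12]. The key fact is that this system is compatible with (6).

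**Theorem 1.** *Let $\gamma\ne0$ be constant and let $(f,g)(x)$ solve $R_1=R_2=0$. Write $\bar fg=S/2+iJ$ with $S,J$ real. Then $J$ and $I=ab+2\gamma\Omega S$ are constant. With*

$$
v=-\frac{4\gamma J}{k},\qquad \mu=k^2-\frac{\Omega^2+I}{k^2}, \tag{7}
$$

*the pair $e^{-i\mu t}(f,g)(x-vt)$ solves (4) with $V=0$. Moreover, $F_x^2=\mathcal P(F)$ and $G_x^2=\mathcal P(G)$, where*

$$
k^2\mathcal P(F)=4\Omega^2F^2+\frac{2aF}{\gamma}(I-ca)-4a^2J^2 \tag{8}
$$

*defines a cubic $\mathcal P$ with leading coefficient $-4\gamma$.*

*Proof.* The first-order system gives

$$
kF_x=-2\Omega F-aS,\qquad kG_x=2\Omega G+bS,\qquad k(\bar fg)_x=c(F-G). \tag{9}
$$

The last expression is real, so $J$ is constant and $kS_x=2c(F-G)$. Also $k(ab)_x=-4\gamma\Omega c(F-G)$, so $I$ is constant.

Differentiating $R_2=0$ and using $R_1=0$, we get

$$
k^2f_{xx}=(\Omega^2-ab)f+2\gamma(2\Omega F+aS)g.
$$

Now insert the identities

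$$
Fg=(S/2+iJ)f,\qquad Sg=2Gf+2iJg,\qquad \Omega f+ag=-kf_x.
$$

The right side becomes $(\Omega^2+I-k^2a)f-4i\gamma kJf_x$. Hence

$$
-f_{xx}+(c-2\gamma F)f=\mu f-ivf_x. \tag{10}
$$

The exchange symmetry preserves $\mu$ and $v$, so $g$ obeys the same equation with $G$ in place of $F$. Together with (6), this proves the travelling-wave statement. Squaring the first two equations in (9) and using $S^2=4FG-4J^2$ gives (8). ∎

## 3. Pole analysis

We first define the class to be classified. Assume that $\lambda^2$ and $\gamma$ are real-analytic on a time interval, and that $\gamma$ never vanishes. An *exponential polynomial* is a finite sum of terms $A(t)x^ne^{\nu(t)x}$, with complex-valued analytic $A$ and $\nu$. A solution of (1) is of **Darboux type** if

$$
q=e^{i\beta(t)x^2}N/D, \tag{11}
$$

where $\beta$ is real and analytic, $N=(N_1,N_2)$ and $D$ are exponential polynomials, and $N/D$ and $(N/D)_x$ are bounded for real $x$ at each $t$.

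Darboux transformations of plane waves produce this form. The form is preserved by the spin rotations, gauge factors and similarity transformations used in [7].

We continue all functions to complex $x$, with $\bar f(x,t)=\overline{f(\bar x,t)}$. Call a time *generic* if two conditions hold:

- Distinct exponents take distinct values, and nonzero coefficients do not vanish.
- Each pole of $q$ or $\bar q$ lies on a local analytic branch $x=\xi(t)$ along which the pole orders are constant.

By analyticity and the Weierstrass preparation theorem, all but countably many times are generic. We say that $q$ has *simple poles* if all its poles are simple at generic times. The Peregrine, Akhmediev, Kuznetsov-Ma and dark-bright profiles all have this property.

**Lemma 1.** *Suppose a solution has simple poles, and let $x=\xi(t)$ be one of them at a generic time. Then either $f$ and $\bar f$ have poles there while $g$ and $\bar g$ are regular, or the reverse. In the first case, with $\phi=x-\xi$ and $f=f_0/\phi+O(1)$,*

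$$
g=-\tfrac12f_0(k-\Omega\phi)+O(\phi^2),\qquad b=k\Omega\phi+O(\phi^2). \tag{12}
$$

*In this case $R_1$ vanishes at $\xi$ and $R_2$ is regular there. The second case follows by the exchange symmetry.*

*Proof.* Write

$$
\Psi=(f,g)^T=\sum_{n\ge0}\Psi_n\phi^{n-1},\qquad W=\sum_{n\ge-2}W_n\phi^n,\qquad A=i\dot\xi+ik\sigma_2.
$$

In the variables $(\phi,t)$, equation (4) is

$$
i\Psi_t-A\Psi_\phi+\Psi_{\phi\phi}-W\Psi+\Omega\sigma_1\Psi=0.
$$

The function $\bar\Psi$ satisfies the same equation with $-i\partial_t$ in place of $i\partial_t$, and with $A$ replaced by $-i\dot\xi+ik\sigma_2=-A^T$. We compare powers of $\phi$.

Order $\phi^{-3}$ gives $W_{-2}=2$, that is, $\gamma\,\bar\Psi_0\cdot\Psi_0=-1$.

Order $\phi^{-2}$ gives $2\Psi_1=(A-W_{-1})\Psi_0$ and $2\bar\Psi_1=(-A^T-W_{-1})\bar\Psi_0$. The residue of $\rho$ is therefore $W_{-1}/\gamma$. By (1) it also equals $-W_{-1}/(2\gamma)$, so $W_{-1}=0$.

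Orders $\phi^{-1}$ and $\phi^0$ give

$$
2\Psi_2=i\dot\Psi_0-W_0\Psi_0+\Omega\sigma_1\Psi_0,
$$

$$
i\dot\Psi_1-A\Psi_2-W_0\Psi_1-W_1\Psi_0+\Omega\sigma_1\Psi_1=0.
$$

Eliminate $\Psi_1$ and $\Psi_2$, and use $[\sigma_1,A]=-2k\sigma_3$. The result is

$$
\left(k\Omega\sigma_3+W_1+\tfrac12\ddot\xi\right)\Psi_0=0. \tag{13}
$$

The same equation holds for $\bar\Psi_0$. Since $k\Omega\neq0$, both residues lie along the same coordinate axis.

Suppose $\Psi_0=(f_0,0)^T$. The second components of $\Psi_1$ and $\Psi_2$ give the expansion of $g$ in (12). The function $\bar g$ has the same expansion with $\bar f_0$ in place of $f_0$. Since $\gamma f_0\bar f_0=-1$, the expansion of $b$ follows. Therefore

$$
R_1(\xi)=\tfrac12k\Omega f_0+\tfrac12k\Omega f_0-k\Omega f_0=0.
$$

Finally, $a=-2\phi^{-2}+O(1)$, so

$$
R_2=kf_0\phi^{-2}-\Omega f_0\phi^{-1}-f_0\phi^{-2}(k-\Omega\phi)+O(1)=O(1).\qquad∎
$$

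In the Manakov model the direction of the residue is arbitrary. Condition (13) forbids a generic direction, so (1) fails the Painlevé test [13] whenever $k\Omega\ne0$.

We next need control of growth at complex infinity. We use three classical facts about functions of exponential type [14,15]:

- An entire quotient of two entire functions of exponential type has exponential type.
- The indicator $\limsup_{r\to\infty}r^{-1}\log|E(re^{i\theta})|$ of such a function $E\not\equiv0$ is continuous in $\theta$.
- (Phragmén-Lindelöf) A function of exponential type in a half-plane is bounded if it is bounded on the boundary and its indicator is nonpositive in the normal direction.

**Lemma 2.** *Let $q\not\equiv0$ be of Darboux type, and let $t_0$ be generic. There is a real $p$ with the following property. If one of $f,g,R_1,R_2$ has no poles at $t_0$, then it equals $e^{i(\beta x^2+px)}$ times a polynomial of degree at most one. For $f$ and $g$ the polynomial is constant.*

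*Proof.* Let $h(\theta)$ be the maximum of $\operatorname{Re}(\nu e^{i\theta})$ over the exponents of $N$, minus the corresponding maximum for $D$. This function is continuous. We claim that

$$
h(\theta)+h(-\theta)\le0. \tag{14}
$$

It suffices to consider directions for which each maximum, at $\theta$ and at $-\theta$, is attained by one exponent. This excludes only finitely many $\theta$. On the ray $x=re^{i\theta}$, for $t$ near $t_0$,

$$
q\simeq e^{i\beta x^2+\nu x}P,\qquad \bar q\simeq e^{-i\beta x^2+\nu'x}Q.
$$

Here $P$ and $Q$ are nonzero vectors rational in $x$, and the corrections to them are exponentially small together with their derivatives. At $t_0$ we have $\operatorname{Re}(\nu e^{i\theta})=h(\theta)$ and $\operatorname{Re}(\nu'e^{i\theta})=h(-\theta)$.

Suppose (14) fails. Solving (1) for $W$ shows that $W$, and hence $\rho$, is polynomially bounded on the ray. This forces $Q\cdot P\equiv0$ for $t$ near $t_0$. Thus $Q=\zeta\,(P_2,-P_1)$ for some nonzero $\zeta$ rational in $x$.

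Equation (1) implies the continuity equation

$$
\rho_t+j_x=0,\qquad j=i(\bar q_x\cdot q-\bar q\cdot q_x)-k\,\bar q\cdot\sigma_3q.
$$

Its leading part is $(j_0e^{(\nu+\nu')x})_x=0$, where

$$
j_0=-2\zeta\left[i(P_2P_{1x}-P_1P_{2x})+kP_1P_2\right].
$$

Since $j_0$ is rational and $\nu+\nu'\ne0$, we get $j_0=0$.

If $P_1P_2\not\equiv0$, then $P_1/P_2$ is proportional to $e^{ikx}$, which is not rational. So one component of $P$ vanishes identically. The equation in (1) for that component then gives $\Omega P=0$, a contradiction. This proves (14).

Now let $E$ be one of the four functions, assumed entire and nonzero, and put $E_0=e^{-i\beta x^2}E$. This is a quotient of exponential polynomials, so it has exponential type. By (14), the cubic terms in (5) have growth rate $2h(\theta)+h(-\theta)\le h(\theta)$. The indicator of $E_0$ is therefore at most $h$.

Take $p=-h(\pi/2)$. Then $e^{-ipx}E_0$ has nonpositive indicator at $\pm\pi/2$, and it is $O(1+|x|)$ on the real axis. Apply the Phragmén-Lindelöf theorem to $e^{-ipx}E_0/(x\pm i)$ in the upper and lower half-planes. Liouville's theorem then shows that $e^{-ipx}E_0$ is a polynomial of degree at most one. For $f$ and $g$ it is bounded on the real axis, hence constant. ∎

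## 4. Bright and dark solitons, rogue waves and breathers

For constant $\gamma$ we rescale $q$ so that $\gamma=\pm1$, and we write $z=\kappa x+\Delta/2$. The profiles in Sections 4.1 and 4.2 satisfy $f(x)=e^{i\chi}\bar g(-x)$ for a constant $\chi$. This implies $R_2(x)=e^{i\chi}\bar R_1(-x)$, so only $R_1=0$ needs checking. The full solution is $e^{-i\mu t}(f,g)(x-vt)$, inserted in (3).

### 4.1. Elliptic waves and bright solitons without trap

Let $\gamma=1$. Since $|S|\le2\sqrt{FG}$,

$$
I\ge c^2-\Omega^2+2c(F+G).
$$

Every solution of $R_1=R_2=0$ is therefore global and bounded. For every $k$ and $\Omega$, Theorem 1 thus gives a family of exact waves with four real parameters, including position and phase. By (8), their densities are elliptic functions or degenerations of them.

An explicit subfamily, with elliptic modulus $m$, is

$$
\begin{gathered}
g=m\kappa\operatorname{cn}z,\qquad f=-m\kappa\operatorname{cn}(z-\Delta),\\
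\kappa=\frac{k\operatorname{sn}\Delta}{2\operatorname{dn}\Delta},\qquad \frac{2\Omega}{k^2}=\frac{\operatorname{cn}\Delta}{\operatorname{dn}^2\Delta}.
\end{gathered}\tag{15}
$$

To check it, note that

$$
\begin{aligned}
kg_x-\Omega g&=-\frac{cm\kappa}{\operatorname{dn}^2\Delta}\left(\operatorname{cn}z\operatorname{cn}\Delta+\operatorname{sn}z\operatorname{dn}z\operatorname{sn}\Delta\operatorname{dn}\Delta\right),\\
b&=\frac{c}{\operatorname{dn}^2\Delta}\left(1-m^2\operatorname{sn}^2z\operatorname{sn}^2\Delta\right).
\end{aligned}
$$

Their quotient is $f$, by the addition formula for cn. These waves have $v=0$ and $\mu=c-(2m^2-1)\kappa^2$.

Setting $m=1$ gives a **bright soliton for every $\Omega>k^2/2$**:

$$
\begin{gathered}
f=-\kappa\operatorname{sech}(\kappa x-\Delta/2),\qquad g=\kappa\operatorname{sech}(\kappa x+\Delta/2),\\
\cosh\Delta=\frac{2\Omega}{k^2},\qquad \kappa=\frac k2\sinh\Delta,\qquad \mu=\frac{3k^2}{4}-\frac{\Omega^2}{k^2}.
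\end{gathered}\tag{16}
$$

The linear bands of (1) are $p^2\pm\sqrt{k^2p^2+\Omega^2}$. For $\Omega>k^2/2$ they cover $[-\Omega,\infty)$. On the other hand,

$$
\mu+\Omega=\frac{(3k^2/2-\Omega)(\Omega+k^2/2)}{k^2}.
$$

For $k^2/2<\Omega<3k^2/2$, the frequency of (16) therefore lies inside the continuous spectrum, and (16) is an exact *embedded soliton* in the sense of [16].

### 4.2. Dark solitons without trap

Let $\gamma=-1$ and $\Omega<k^2/2$. Choose any $\alpha\in(-\pi/2,\pi/2)$ with $\cos^3\alpha>2\Omega/k^2$, and define $p$, $\Delta>0$ and $\kappa$ by

$$
p=\frac\Omega k\tan\alpha,\qquad \cosh^2\Delta=\frac{k^2\cos^3\alpha}{2\Omega},\qquad \kappa=\frac k2\cos\alpha\tanh\Delta. \tag{17}
$$

The **dark solitons** are

$$
\begin{aligned}
g&=e^{ipx}\left[\kappa\tanh z-\tfrac{ik}{2}\sin\alpha\right],\\
f&=-e^{i(px-\alpha)}\left[\kappa\tanh(z-\Delta)-\tfrac{ik}{2}\sin\alpha\right].
\end{aligned}\tag{18}
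$$

To verify this, put $\tau=\tanh\Delta$ and $Y=\tau\tanh z$. Then

$$
\Omega=c(1-\tau^2)\cos^3\alpha,\qquad b=c(1-Y^2)\cos^2\alpha,\qquad \tau\tanh(z-\Delta)=\frac{Y-\tau^2}{1-Y}.
$$

With these relations, both $kg_x-\Omega g$ and $bf$ equal

$$
\tfrac k2e^{ipx}\left[c(1-Y^2)\cos^2\alpha-\Omega e^{-i\alpha}(1+Y)\right].
$$

Evaluating (7) as $x\to\infty$ gives

$$
v=2p-k\sin\alpha,\qquad \mu=k^2-p^2-\Omega\cos\alpha.
$$

The soliton is at rest for $\alpha=0$ and moves otherwise.

### 4.3. Rogue waves, breathers and mixed bound states

**Theorem 2.** *Let $k\Omega\ne0$, and let $q\not\equiv0$ be a Darboux-type solution of (1) with simple poles. Then $\lambda\equiv0$, and one of the following holds.*

1. *The solution is a plane wave $q=e^{ipx}C(t)$, with spatially uniform density.*
2. *The coefficient $\gamma$ is constant. Up to translation, constant phase and the normalizations above, $q$ is the bright soliton (16) or one of the dark solitons (18).*

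*In particular, this class contains no rogue wave of any order, no breather, no multisoliton and no mixed rogue-dark-bright state.*

*Proof.* **Step 1: solutions without poles.** Suppose $q$ has no poles at generic times. Lemma 2 gives $q=e^{i(\beta x^2+px)}C(t)$, with $p$ and $C$ analytic on an interval where $q\neq0$. The coefficients of $x^2$ and $x$ in (1) give

$$
-\dot\beta=4\beta^2+\lambda^2/2,\qquad -\dot p\,C=(4\beta p-2k\beta\sigma_3)C.
$$

If $\beta\not\equiv0$, one component of $C$ vanishes on an interval. Equation (1) then gives $\Omega C=0$, which is impossible. Hence $\beta=\lambda=0$ and $p$ is constant. This is case 1.

**Step 2: the first-order system holds.** Otherwise, by symmetry, we may assume that $f$ has a pole $\xi(t)$ throughout some time interval. Fix a generic time in it.

By Lemma 1, $R_1$ and $R_2$ are entire. The point $\xi$ is not real, since $q$ is bounded on the real axis. It is also a pole of $\bar f$, so $\bar\xi$ is a second pole of $f$. Thus $R_1$ has two distinct zeros, and Lemma 2 forces $R_1\equiv0$.

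If $g$ were entire, Lemma 2 would make $b$ independent of $x$, contradicting (12). So $g$ also has a pole, and the same argument gives $R_2\equiv0$. By analyticity, both identities hold at all times.

**Step 3: the trap and the scattering length.** Apply (10) at each fixed time, and put $L=\partial_t+v(t)\partial_x$. Then (6) becomes

$$
L(f,g)=-i(\mu(t)+V)(f,g).
$$

It follows that $LF=LG=L(\bar fg)=0$, and

$$
0=LR_1=-i(\mu+V)R_1-ikV_xg-2\dot\gamma Gf.
$$

Hence $ikV_x=-2\dot\gamma\,\bar gf$. The left side is entire, whereas $\bar gf$ has a pole at $\xi$, because $\bar g(\xi)\neq0$. So $\dot\gamma=0$ and $\lambda=0$.

The quantities $I$ and $J$ are now independent of time as well as of $x$. Thus $q$ is one of the travelling waves of Theorem 1.

**Step 4: the profile.** The densities $F$ and $G$ have poles, so they are not constant. If $\mathcal P$ had distinct roots, $F$ would be elliptic, and its number of poles in $|x|<r$ would grow like $r^2$. This is impossible, because an exponential polynomial has only $O(r)$ zeros there. Hence

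$$
\mathcal P(F)=4(F-n)^2\left[\kappa^2-\gamma(F-n)\right]
$$

with real $n$ and $\kappa^2$. A bounded, nonconstant real solution requires $\kappa^2>0$. Both $F$ and $G$ are then translates of $n+\gamma^{-1}\kappa^2\operatorname{sech}^2\kappa x$, and $n\ge0$.

The first-order system also gives

$$
k\operatorname{Im}(\bar ff_x)=-aJ,\qquad k\operatorname{Im}(\bar gg_x)=-bJ.
$$

So $f$ is a translate of $g$, up to a constant phase. The shift is nonzero, since $f$ and $g$ have no common pole. Moreover,

$$
4n^2(\kappa^2+\gamma n)=\mathcal P(0)=-k^2J^2.
$$

For $\gamma=1$ this forces $n=J=0$. Up to translation and phase,

$$
g=\kappa\operatorname{sech}z,\qquad f=e^{i\chi}\kappa\operatorname{sech}(z-\Delta).
$$

For $\gamma=-1$, integrating the phase gives the scalar grey soliton. With $p,\eta$ real and $\eta^2=n-\kappa^2$,

$$
g=e^{ipx}(\kappa\tanh z+i\eta),\qquad f=e^{i(px+\chi)}\left(\kappa\tanh(z-\Delta)+i\eta\right).
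$$

**Step 5: the parameters.** Impose (12) at the pole $z=\Delta+i\pi/2$ of $f$. For $\gamma=1$ we obtain

$$
\frac{\kappa}{\sinh\Delta}=-\frac k2e^{i\chi},\qquad \frac{\kappa^2\cosh\Delta}{\sinh^2\Delta}=-\frac\Omega2e^{i\chi}.
$$

Thus $e^{i\chi}=-1$, and (16) follows. For $\gamma=-1$ we obtain

$$
\kappa\coth\Delta+i\eta=-\frac k2e^{i\chi},\qquad \frac{\kappa^2}{\sinh^2\Delta}=-\frac12(\Omega+ikp)e^{i\chi}.
$$

Put $\alpha=\arg(\Omega+ikp)$. The second relation gives $e^{i\chi}=-e^{-i\alpha}$, and the two relations then reduce to (17) and (18). ∎

### 4.4. Solitons with transient trap, detuning and unequal interactions

By Theorem 2, constant $k$ and $\Omega$ admit no trapped solution in this class. The obstruction disappears if the Raman parameters in the laboratory-frame equation (2) follow the trap.

Let $\psi_0$ solve (2) with $V=0$ and constants $k_0,\Omega_0,\gamma_0$. Let $\ell(t)>0$ solve $\ddot\ell=-2\lambda^2\ell$. The standard lens transformation (see [17]) is

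$$
\psi=\ell^{-1/2}e^{i\dot\ell x^2/(4\ell)}\,\psi_0\!\left(\frac x\ell,\int^t\frac{dt'}{\ell^2}\right).
$$

Substitution shows that $\psi$ solves (2) with $V=\lambda^2x^2/2$ and

$$
\gamma=\gamma_0/\ell,\qquad k=k_0/\ell,\qquad \Omega=\Omega_0/\ell^2.
$$

Every wave of Theorem 1 therefore gives an exact compressing or expanding wave in an arbitrary transient trap, for as long as $\ell>0$.

The untrapped waves also survive without the Manakov symmetry. Add to the right side of (1) the term

$$
\left[\delta+\epsilon\left(|q_1|^2-|q_2|^2\right)\right]\sigma_3q.
$$

Here $\delta$ is the detuning, and $\epsilon$ measures the difference between the interspecies and intraspecies interactions. By (3), $|q_1|^2-|q_2|^2=2J$, which is constant on each wave of Theorem 1. A Galilean boost with velocity $v_0$ generates exactly the term $(kv_0/2)\sigma_3q$. Hence

$$
e^{i(v_0x/2-v_0^2t/4)}\,q(x-v_0t,t),\qquad v_0=\frac{2(\delta+2\epsilon J)}{k},
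$$

is an exact solution for all real $\delta$ and $\epsilon$.

### 4.5. A soliton with double poles

The list in Theorem 2 does depend on the simple-pole hypothesis. Take $V=0$, $k=\sqrt2$, $\Omega=3/2$ and $\gamma=3$. Write $s=\operatorname{sech}x$ and $T=\tanh x$, and set

$$
u=s^2+\frac{is}{\sqrt2},\qquad w=\frac{T}{\sqrt2}+isT,\qquad q_{1,2}=\frac{w\pm iu}{\sqrt2}\,e^{9it/2}.
$$

Then $\rho=s^2+\tfrac12$. With $\mathcal L=-\partial_x^2-6s^2$, equation (1) reduces to

$$
\mathcal Lu+kw_x+\Omega u=-\tfrac32u,\qquad \mathcal Lw-ku_x-\Omega w=-\tfrac32w.
$$

Both equations follow from

$$
\mathcal Ls=-s-4s^3,\qquad \mathcal L(sT)=-sT,\qquad \mathcal Ls^2=-4s^2,\qquad \mathcal LT=-4s^2T.
$$

This is a further exact soliton, a density hump on a constant background, and its poles are double.

## 5. Conclusion

When SOC and Rabi coupling act together, the GP equations fail the Painlevé test but retain an exactly solvable first-order reduction. It gives elliptic waves for all couplings, a bright soliton for $\Omega>k^2/2$, and a family of dark solitons for $\Omega<k^2/2$. These solitons and plane waves exhaust the Darboux-type solutions with simple poles. The rogue waves, breathers and mixed states of [7] therefore cannot be corrected within that class, for any trap or Feshbach modulation.

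We have not classified solutions with multiple poles, and we make no claim about stability. Theorem 2 concerns closed forms, so it does not exclude transient localized peaks such as those simulated in [9].
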